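\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Short geodesics in random mapping tori]{Short geodesics in random mapping tori:\\ a sharp logarithm law and a Weibull law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivin conjectured, and Sisto and Taylor proved, that the mapping torus of the $n$-th step of a random walk has systole of order $1/\log^2 n$. We show that the systole multiplied by $\log^2 n$ converges almost surely, and we identify the limit, for random walks on Veech groups with a cusp in every genus. This covers random once-punctured torus bundles, for which the limit is governed by the lowest point of the Maskit slice. When the monodromies in a lattice Veech group are ordered by dilatation instead, we prove that the rescaled systole has a Weibull limit law of shape $1/2$.

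The geometric input is an asymptotic formula for the length of a short geodesic, which we obtain from uniform Dehn filling estimates and the ending lamination theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a connected orientable surface of finite type and negative Euler characteristic, other than the thrice-punctured sphere. If $\phi\in\Mod(S)$ is pseudo-Anosov, then by Thurston's theorem its mapping torus $M_\phi$ is hyperbolic. We write $\sys(M_\phi)$ for the length of a shortest closed geodesic in $M_\phi$.

Let $w_n=g_1\cdots g_n$ be a random walk on $\Mod(S)$ whose steps have a finitely supported law $\mu$. Rivin \cite[Conjecture 5.10]{Riv} conjectured that
\begin{equation}\label{rivin}
C^{-1}\le \sys(M_{w_n})\log^2 n\le C
\end{equation}
with probability tending to one, and he proved this for the once-punctured torus. Sisto and Taylor \cite{ST} proved it for closed surfaces, with $\mu$ symmetric and generating.

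One would like to know whether the quantity in \eqref{rivin} converges, and to what. To our knowledge this was open even for the once-punctured torus. The length estimates of Minsky \cite{Min99,Min10} and of Brock, Canary and Minsky \cite{BCM} hold only up to a bounded factor. The factor really varies from one curve to another, so it is not enough to know the largest twist in $w_n$. In this article we determine the factor, and answer the question, for walks on Veech groups. We need some definitions first.

By a \emph{Veech group} we mean a finitely generated group $\Gamma<\Mod(S)$ of affine maps of a quadratic differential on $S$. It acts on the Teichm\"uller disc $\Hh$ of the differential, with finite kernel, as a Fuchsian group $\bG$. \emph{We always assume that $\bG$ is non-elementary and has a cusp.} The full mapping class groups of the once-punctured torus and of the four-punctured sphere are examples. So is the group generated by the twists about two filling multicurves on any surface \cite{Thu88}.

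For the $j$-th cusp of $\bG$ we choose an upper half-plane coordinate on $\Hh$ in which the cusp is $\infty$ and its stabiliser is generated by $z\mapsto z+1$. Let $Q_j\in\Gamma$ act as this translation. Some power $Q_j^{p_j}$, with $p_j\ge1$, is a product of Dehn twists about disjoint curves, the \emph{core curves} of the cusp. Let $\Lambda_j\subset\R$ be the conical limit set in this coordinate. Distinct points $x,y\in\Lambda_j$ determine two ending laminations, and hence a doubly degenerate hyperbolic structure on $S\times\R$. Let $\ell_j(x,y)$ be the length of the shortest core curve in this structure.

\begin{definition}\label{def:h}
For $x,y\in\Lambda_j$ put
\[
h_j(x,y):=\lim_{t\to\infty,\ t\in p_j\Z}t^2\,\ell_j(x,y+t),\qquad H_j:=\inf_{x,y\in\Lambda_j}h_j(x,y).
\]
If the support of $\mu$ generates $\Gamma$ as a semigroup, put $G(g):=\Pp(w_m=g\text{ for some }m\ge0)$ and
\[
\kappa_j^{\pm}:=\lim_{t\to\infty}-\frac1t\log G(Q_j^{\pm t}),\qquad \kappa_j:=\min(\kappa_j^+,\kappa_j^-).
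\]
\end{definition}

We shall see that these limits exist and that $H_j,\kappa_j\in(0,\infty)$. We can now state our two theorems.

\begin{thm}\label{thm:walk}
Let $\Gamma$ be a Veech group, and let $\mu$ be a probability measure whose support is finite and generates $\Gamma$ as a semigroup. Put $\mathfrak c:=\min_j H_j\kappa_j^2$. Almost surely $w_n$ is pseudo-Anosov for all large $n$, and
\[
\lim_{n\to\infty}\sys(M_{w_n})\log^2 n=\mathfrak c .
\]
Moreover, almost surely, for every $s>\mathfrak c$ the number of primitive closed geodesics in $M_{w_n}$ of length at most $s/\log^2 n$ equals
\[
n^{1-\sqrt{\mathfrak c/s}+o(1)}.
\]
\end{thm}

The other natural way to choose a monodromy is to order by dilatation. We give $\Hh$ curvature $-1$, so that the translation length of a pseudo-Anosov element is twice the logarithm of its dilatation.

\begin{thm}\label{thm:wei}
Let $\Gamma$ be a Veech group such that $\bG\backslash\Hh$ has finite area $V$, and put
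\[
\lambda:=\frac{2}{\pi V}\sum_j\frac1{p_j}\int_0^1\!\!\int_0^{p_j}\frac{dy\,dx}{\sqrt{h_j(x,y)}}.
\]
Choose uniformly a primitive hyperbolic conjugacy class of $\bG$ with translation length at most $R$, and let $\phi\in\Gamma$ be any element representing it. Then for every $s>0$
\[
\lim_{R\to\infty}\Pp\big(R^2\sys(M_\phi)\le s\big)=1-e^{-\lambda\sqrt s}.
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The first theorem involves the infimum of $h_j$ and the second an average. A random walk produces polynomially many twists of almost maximal size, and some of them lie in an almost optimal environment. In the second model only boundedly many twists compete.

\item The counting statement in Theorem~\ref{thm:walk} shows that, for each fixed $r$, the $r$-th shortest primitive geodesic has the same asymptotic length as the shortest one.

\item We do not prove convergence for walks whose support generates all of $\Mod(S)$ when $S$ is more complicated than the once-punctured torus or the four-punctured sphere. Such a walk can twist about a curve while it also moves in a disjoint subsurface. This changes both the probability of the twist and the length of the curve, and our argument does not handle it.
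\end{enumerate}

For the once-punctured torus the constants have a classical description. The \emph{Maskit slice} is the set of $\zeta$ with $\im\zeta>0$ for which $z\mapsto z+2$ and $z\mapsto\zeta+1/z$ freely generate a discrete group; see \cite{KS}. By Minsky \cite{Min99} its boundary is a continuous curve $x\mapsto\zeta(x)$, $x\in\R$, parametrised by the end invariant. Let
\[
\mathfrak m:=\min_{x\in\R}\im\zeta(x)
\]
be the height of its lowest point.

\begin{cor}\label{cor:torus}
Let $S$ be the once-punctured torus and $\Gamma=\mathrm{SL}_2(\Z)$. There is one cusp, and we omit its index.
\begin{enumerate}
\item For every $\mu$ as in Theorem~\ref{thm:walk}, almost surely
\[
\sys(M_{w_n})\sim\frac{2\pi\mathfrak m\,\kappa^2}{\log^2 n}.
\]
If $\mu$ is uniform on the six matrices $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\pm\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)^{\pm1}$, then $\kappa=\log2$.
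\item For $\phi$ as in Theorem~\ref{thm:wei}, the number of primitive closed geodesics in $M_\phi$ of length at most $s/R^2$ converges in law to a Poisson variable with mean
\[
\frac{6\sqrt s}{\pi^{5/2}}\int_0^1\!\!\int_0^1\frac{dx\,dy}{\sqrt{\im\zeta(x)+\im\zeta(y)}}.
\]
\end{enumerate}
\end{cor}

The probabilistic side of Theorem~\ref{thm:walk} is a longest run argument in the tradition of Erd\H{o}s and R\'enyi \cite{ER}. Planting a long twist in the walk is also how Sisto and Taylor produce a short curve. The numbers $\kappa_j^\pm$ are translation lengths for the Green metric of Blach\`ere and Brofferio \cite{BB}. Short curves in random Heegaard splittings were studied by Feller, Sisto and Viaggi \cite{FSV}.

Theorem~\ref{thm:wei} is a three-dimensional relative of the limit laws for large continued fraction digits due to Doeblin \cite{Doe} and Galambos \cite{Gal}, and of Pollicott's law for cusp excursions \cite{Pol}. The relation between the shape of a cusp and the length of the core of a long filling goes back to Neumann and Zagier \cite{NZ}. The link between such cusp shapes and the Maskit slice appears in the work of Bromberg \cite{Bro11}.

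\section{Notation and setup}

\subsection{Notation}
A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves in $S$. Closed geodesics in $M_\phi$ are unoriented. The letter $C$ denotes positive constants, which may depend on $\Gamma$, on $\mu$, and on the parameters fixed in the statement being proved.

We use the following standard facts \cite{Thu88,Vee}. Points of $\partial\Hh$ correspond to directions on the flat surface, and so, continuously, to projective measured foliations. An element $\phi\in\Gamma$ is pseudo-Anosov exactly when it is hyperbolic on $\Hh$. Its foliations are then those of its attracting and repelling fixed points $\xi^+(\phi)$ and $\xi^-(\phi)$.

In the direction of a parabolic point the surface decomposes into cylinders, and their cores are the core curves of that point. Isotopic cylinder curves are parallel, so a curve is a core curve of at most one parabolic point. If $\gamma_1,\dots,\gamma_k$ are the core curves of $\infty$ in the $j$-th coordinate, then
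\[
Q_j^{p_j}=T_{\gamma_1}^{m_1}\cdots T_{\gamma_k}^{m_k},\qquad m_i\in\Z\setminus\{0\}.
\]
The \emph{width} of a hyperbolic element $\phi$ at the parabolic point $g\infty$ is the Euclidean distance between the fixed points of $g^{-1}\phi g$ in that coordinate. When we work with one cusp we drop the index $j$.

Suppose that $\phi\in\Gamma$ does not fix $\infty$, and let $c$ be the lower left entry of its matrix. Shimizu's lemma gives $|c|\ge1$, and
\begin{equation}\label{mobius}
\phi z-\phi\infty=-\frac{1}{c^2\,(z-\phi^{-1}\infty)}.
\end{equation}
Put $\tau(\phi):=\phi\infty-\phi^{-1}\infty$, so that $\tau(Q^t\phi)=\tau(\phi)+t$. The trace of $\phi$ is $\pm c\,\tau(\phi)$. Hence for hyperbolic $\phi$ the width at $\infty$ is
\begin{equation}\label{width}
|\xi^+-\xi^-|=\sqrt{\tau(\phi)^2-4/c^2}\le|\tau(\phi)|.
\end{equation}
If $|\tau(\phi)|>2$, then $\phi$ is hyperbolic. In this case \eqref{mobius} shows that $\phi^{\pm1}$ maps the closed unit disc about $\phi^{\pm1}\infty$ into itself, and that
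\begin{equation}\label{fixed}
|\xi^{\pm}-\phi^{\pm1}\infty|\le\frac{1}{c^2(|\tau(\phi)|-1)}.
\end{equation}

\subsection{Results from hyperbolic geometry}
The Teichm\"uller ray towards a conical limit point is recurrent, so its foliation is minimal and filling by Masur's criterion \cite{Mas92}. For distinct conical points $x,y$, let $\ell_{x,y}(\alpha)$ be the length of the curve $\alpha$ in the doubly degenerate manifold with these ending laminations. The length of $\alpha$ in $M_\phi$ is then $\ell_\phi(\alpha):=\ell_{\xi^-(\phi),\xi^+(\phi)}(\alpha)$.

Doubly degenerate surface groups are parametrised homeomorphically by their pairs of ending laminations. This rests on the double limit theorem and the ending lamination theorem \cite{Min99,BCM}; see \cite[Theorem 6.5]{LS}. We need only the following consequence.

\begin{thm}\label{thm:cont}
For each curve $\alpha$, the function $\ell_{x,y}(\alpha)$ is continuous on the set of pairs of distinct conical limit points.
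\end{thm}

\begin{thm}[Otal \cite{Ota95,Ota03}, Rafi \cite{Raf}]\label{thm:short}
For every $\delta>0$ there is $\eps=\eps(S,\delta)>0$ with the following property. If $\phi$ is pseudo-Anosov, then every primitive closed geodesic in $M_\phi$ of length less than $\eps$ is freely homotopic to a curve in the fibre. Every curve $\alpha$ with $\ell_\phi(\alpha)<\eps$ has hyperbolic length less than $\delta$ at some point of the Teichm\"uller axis of $\phi$.
\end{thm}

The \emph{normalised length} of a slope on a cusp torus is its Euclidean length divided by the square root of the area of the torus.

\begin{thm}[Hodgson--Kerckhoff \cite{HK}, Bromberg \cite{Bro04}, Futer--Purcell--Schleimer \cite{FPS}]\label{thm:fill}
For all $k\ge1$ and $\eta>0$ there is $A=A(k,\eta)$ with the following property. Let $N$ be a hyperbolic $3$-manifold of finite volume, and fill $k$ of its cusps along slopes whose normalised lengths $L_i$ satisfy $L_i^2\ge A$. Then the result is hyperbolic, the cores of the filling tori are geodesics, and their lengths $\ell_i$ satisfy
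\[
\Big|\frac{\ell_iL_i^2}{2\pi}-1\Big|\le\eta .
\]
\end{thm}

In \cite[Corollary 6.13]{FPS} the estimate is stated for the total length of the cores. To obtain it for one core, apply that result to the filling of the $i$-th cusp alone. This manifold is obtained from the full filling by drilling the other cores, whose total length is small. By \cite[Theorem 7.19]{FPS}, the drilling changes the length of the $i$-th core by a factor which tends to $1$ as $A\to\infty$.

\subsection{Method of proof}
Drilling the core curves out of $M_\phi$ gives a manifold which does not change when $\phi$ is multiplied by the multitwist. Its cusp shapes therefore control the lengths for every large amount of twisting at once. We can read these shapes off at a fixed amount of twisting, where Theorem~\ref{thm:cont} applies. This produces the continuous function $h$, and turns both theorems into extreme value problems for cusp excursions in $\Hh$ weighted by $h$.

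\subsection{Structure of the paper}
Section~\ref{sec:length} contains the length formula. Section~\ref{sec:walk} collects estimates for the random walk, and Section~\ref{sec:proof1} proves Theorem~\ref{thm:walk}. In Section~\ref{sec:proof2} we prove a Poisson law for deep excursions of closed geodesics and deduce Theorem~\ref{thm:wei}. Section~\ref{sec:torus} treats the once-punctured torus.

\section{Length estimates}\label{sec:length}

\subsection{Which curves are short}

\begin{lem}\label{lem:which}
For every $T\ge1$ there is $\eps>0$ such that the following holds for all pseudo-Anosov $\phi\in\Gamma$. Every primitive closed geodesic in $M_\phi$ of length less than $\eps$ is represented by a curve. Every curve $\alpha$ with $\ell_\phi(\alpha)<\eps$ is a core curve of a parabolic point at which $\phi$ has width greater than $T$.
\end{lem}

\begin{proof}
Remove from the convex hull of the limit set all $\Gamma$-translates of the horoballs $\{\im z>T\}$ of the cusps. Since $\bG$ is finitely generated, it acts cocompactly on what remains. The hyperbolic lengths of all curves are therefore bounded below there.

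Next consider the horoball $\{\im z\ge1\}$ of one cusp, with its direction made horizontal. We can scale the flat surfaces in it so that horizontal lengths do not depend on $z$, while the heights of the cylinders are proportional to $\im z$. A fixed thin neighbourhood $Y$ of the union of the horizontal saddle connections then embeds isometrically in all of them.

Let $\alpha$ be a curve which is not a core curve of $\infty$. Every representative of $\alpha$ meets a horizontal saddle connection. It either leaves $Y$, or is an essential non-peripheral loop inside $Y$. In both cases its length in $Y$ is bounded below. Using the flat metric on $Y$ and the zero metric elsewhere, we get a lower bound for the extremal length of $\alpha$. By \cite{Mas85} its hyperbolic length is bounded below too.

So if $\delta$ is small, a curve of length less than $\delta$ at a point of the convex hull is a core curve of a removed horoball containing that point. The axis of $\phi$ lies in the convex hull, and it has width greater than $2T$ at the base point of any removed horoball that it enters. Now apply Theorem~\ref{thm:short}.
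\end{proof}

\subsection{The drilled manifold}
For the rest of this section we fix a cusp. For pseudo-Anosov $\phi\in\Gamma$, let $N(\phi)$ be the complement in $M_\phi$ of the core curves $\gamma_1,\dots,\gamma_k$, placed in one fibre.

\begin{lem}\label{lem:hyp}
The manifold $N(\phi)$ is hyperbolic of finite volume.
\end{lem}

\begin{proof}
We work with the corresponding compact manifold. It is irreducible, because $M_\phi$ is irreducible and no $\gamma_i$ lies in a ball. It is not Seifert fibred, because it has a hyperbolic filling. By Thurston's hyperbolisation theorem \cite{Thu82} it remains to show that every incompressible torus $\mathcal T$ is parallel to the boundary.

Let $\Sigma$ be what is left of the chosen fibre. It is incompressible, and cutting along it gives $S\times[0,1]$. Isotope $\mathcal T$ to meet $\Sigma$ in as few circles as possible. It does meet $\Sigma$, since $\pi_1(S)$ contains no $\Z^2$, and it is cut into incompressible annuli. By \cite{Wal}, each of them is either vertical or parallel to an annulus in $S\times\{0,1\}$. In the second case we call it a \emph{cap}. By minimality, the annulus to which a cap is parallel has one of the removed curves as its core.

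If there are no caps, the circles of $\mathcal T\cap\Sigma$ are periodic under $\phi$ up to isotopy. They are then peripheral in $S$, and $\mathcal T$ is parallel to the boundary.

Otherwise, consider two consecutive caps along $\mathcal T$, around $\gamma_i$ and $\gamma_{i'}$, with $r\ge0$ vertical annuli between them. Then $\phi^{\pm r}\gamma_i=\gamma_{i'}$, so $\phi^r$ fixes $\infty$. This forces $r=0$ and $i=i'$. Thus $\mathcal T$ consists of caps around a single $\gamma_i$. The caps on each side of $\Sigma$ are nested, so the two innermost ones close up, and $\mathcal T$ bounds a tubular neighbourhood of $\gamma_i$.
\end{proof}

Scale the cusp torus of $N(\phi)$ at $\gamma_i$ so that the longitude given by the fibre is translation by $1$. Let the meridian be translation by $\omega_i(\phi)$, oriented so that $\im\omega_i(\phi)>0$. The square of its normalised length is
\[
L_i(\phi)^2=|\omega_i(\phi)|^2/\im\omega_i(\phi).
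\]
Composing the monodromy with $T_{\gamma_i}$ does not change the drilled manifold, and changes the meridian by a longitude. By Mostow rigidity, whenever $\phi$ and $Q^{rp}\phi$ are pseudo-Anosov,
\begin{equation}\label{twist}
\omega_i(Q^{rp}\phi)=\omega_i(\phi)\pm rm_i ,
\end{equation}
with a sign which does not depend on $r\in\Z$. In particular
\[
h^*(\phi):=\min_{1\le i\le k}\frac{2\pi p^2}{m_i^2}\,\im\omega_i(\phi)
\]
satisfies $h^*(Q^{rp}\phi)=h^*(\phi)$.

\begin{lem}\label{lem:shape}
We have $C^{-1}\le h^*\le C$. Moreover, there is a decreasing function $\eta$, tending to $0$ at infinity, such that for all $\phi\in\Gamma$ with $|\tau(\phi)|$ large
\[
\Big|\tau(\phi)^2\min_i\ell_\phi(\gamma_i)-h^*(\phi)\Big|\le\eta(|\tau(\phi)|).
\]
\end{lem}

\begin{proof}
Given a pseudo-Anosov $\phi\in\Gamma$, choose $\psi\in\langle Q^p\rangle\phi$ with $3\le\tau(\psi)<3+p$. Then $\psi_r:=Q^{rp}\psi$ is pseudo-Anosov for all $r\ge0$.

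Let $A\ge A(k,1)$ be an integer. The set $\{|\omega|^2<A\im\omega\}$ is a disc of diameter $A$. By \eqref{twist}, for each $i$ at most $A+1$ values of $r$ have $L_i(\psi_r)^2<A$. So there are two values of $r$ in $[0,k(A+1)+1]$ for which $L_i(\psi_r)^2\ge A$ for all $i$. For these values Theorem~\ref{thm:fill} gives
\[
\ell_{\psi_r}(\gamma_i)\le4\pi/L_i(\psi_r)^2 .
\]
On the other hand $\tau(\psi_r)\le C$, so \eqref{width} and Lemma~\ref{lem:which} give $\ell_{\psi_r}(\gamma_i)\ge C^{-1}$. Hence
\[
|\omega_i(\psi_r)|^2\le C\im\omega_i(\psi)
\]
for both values of $r$. This implies $|\omega_i(\psi_r)|\le C$. One of the two numbers $\omega_i(\psi_r)$ has modulus at least $1/2$, so also $\im\omega_i(\psi)\ge C^{-1}$. Using \eqref{twist} once more,
\[
C^{-1}\le\im\omega_i(\phi)\le C,\qquad |\omega_i(\phi)|=\frac{|m_i\,\tau(\phi)|}{p}+O(1).
\]
The bounds on $h^*$ follow. Also $L_i(\phi)\to\infty$ uniformly as $|\tau(\phi)|\to\infty$, and Theorem~\ref{thm:fill} gives the second assertion.
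\end{proof}

\subsection{The length formula}

\begin{prop}\label{prop:h}
The limit defining $h$ exists. The function $h$ is continuous on $\Lambda\times\Lambda$, has period $p$ in each variable, and satisfies $C^{-1}\le h\le C$. Uniformly in $x,y\in\Lambda$,
\begin{equation}\label{formula}
\ell(x,y)=\frac{h(x,y)+o(1)}{(y-x)^2}\qquad\text{as }|y-x|\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $x,y\in\Lambda$. Pairs of fixed points of hyperbolic elements are dense in the square of the limit set. Taking high powers, we find hyperbolic $\psi_n\in\Gamma$ with $\psi_n^{-1}\infty\to x$ and $\psi_n\infty\to y$, whose lower left entries tend to infinity in modulus. After passing to a subsequence, $h^*(\psi_n)$ converges to some $h_0\in[C^{-1},C]$.

Fix $t\in p\Z$ with $|y+t-x|$ large. Then $\tau(Q^t\psi_n)\to y+t-x$, and by \eqref{fixed} the fixed points of $Q^t\psi_n$ converge to $x$ and $y+t$. We apply Lemma~\ref{lem:shape} to $Q^t\psi_n$, recall that $h^*(Q^t\psi_n)=h^*(\psi_n)$, and let $n\to\infty$. Theorem~\ref{thm:cont} gives
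\[
\big|(y+t-x)^2\,\ell(x,y+t)-h_0\big|\le\eta(|y+t-x|-1).
\]
Letting $t\to\infty$ shows that $h(x,y)$ exists and that
\begin{equation}\label{hlimit}
h(x,y)=\lim_{n\to\infty}h^*(\psi_n).
\end{equation}
The case $t=0$ is \eqref{formula}. The same inequality exhibits $h$ as a locally uniform limit of continuous functions. Periodicity in $y$ follows from the definition. Since $Q^p$ fixes the core curves, $\ell(x+p,y+p)=\ell(x,y)$, and this gives periodicity in $x$.
\end{proof}

\section{Estimates for the random walk}\label{sec:walk}

Let $\mu$ be as in Theorem~\ref{thm:walk}. For $g\in\Gamma$, let $|g|$ be the least $m$ with $\Pp(w_m=g)>0$. The strong Markov property gives
\begin{equation}\label{super}
G(gg')\ge G(g)G(g').
\end{equation}

\begin{lem}\label{lem:kesten}
There is $\rho<1$ such that $\Pp(w_m=g)\le C\rho^m$ for all $m$ and $g$. Moreover
\[
G(g)\le\sum_{m\ge0}\Pp(w_m=g)\le C\min\big(G(g),\rho^{|g|}\big).
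\]
\end{lem}

\begin{proof}
The group $\Gamma$ contains a free subgroup of rank two. Replacing its generators by powers, we find a convolution power of $\mu$ whose support contains the identity and two free generators. By Kesten's theorem \cite{Kes} it acts on $\ell^2(\Gamma)$ with norm less than $1$. This proves the first assertion, and the bound $C\rho^{|g|}$ follows by summation. Finally, the sum equals $G(g)\sum_m\Pp(w_m=e)$.
\end{proof}

Fix $o\in\Hh$, and let $D$ be the maximum of $d(o,go)$ over the support of $\mu$. A geodesic in $\Hh$ is a \emph{gate} if each of its endpoints is parabolic or lies outside the limit set. Points of these two kinds are dense in $\partial\Hh$.

\begin{lem}\label{lem:gate}
For every gate $\sigma$ and every $r>0$, only finitely many $g\in\Gamma$ satisfy $d(go,\sigma)\le r$.
\end{lem}

\begin{proof}
Otherwise, as $\Gamma$ acts properly, an endpoint of $\sigma$ would be a conical limit point. Parabolic points are never conical.
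\end{proof}

Put $F(\sigma):=\{g\in\Gamma:d(go,\sigma)\le D\}$. If a step of a path in the orbit has length at most $D$ and meets $\sigma$, then both of its ends lie in the finite set $F(\sigma)o$.

Fix a cusp and a parabolic point $x_*\in\R$. The line $\re z=x_*$ is a gate, and we write $F$ for the associated finite set. The set associated with the line $\re z=x_*+r$, for $r\in\Z$, is $Q^rF$.

\begin{lem}\label{lem:kappa}
The limits $\kappa^\pm$ exist and lie in $(0,\infty)$. For all integers $t\ge1$,
\[
\sum_{m\ge0}\Pp\big(w_m\in F^{-1}Q^{\pm t}F\big)\le Ce^{-\kappa^\pm t},\qquad
\sum_{m\ge0}m\,\Pp\big(w_m\in F^{-1}Q^{\pm t}F\big)\le Ct\,e^{-\kappa^\pm t}.
\]
\end{lem}

\begin{proof}
By \eqref{super} and Fekete's lemma the limits exist, are finite, and satisfy $G(Q^{\pm t})\le e^{-\kappa^\pm t}$. A path from $e$ to $Q^{\pm t}$ visits $Q^rF$ for at least $t$ values of $r$, and each element lies in at most $|F|$ of these sets. Thus $|Q^{\pm t}|\ge t/|F|-1$, and Lemma~\ref{lem:kesten} gives $\kappa^\pm>0$.

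For $f,f'\in F$, \eqref{super} gives $G(f^{-1}Q^{\pm t}f')\le CG(Q^{\pm t})$. With Lemma~\ref{lem:kesten} this proves the first bound. For the second, split the sum at $m=Bt$, where $B$ is a large constant. Use the first bound for $m\le Bt$, and the bound $C\rho^m$ for $m>Bt$.
\end{proof}

\section{Proof of Theorem~\ref{thm:walk}}\label{sec:proof1}

In the next two propositions we fix a cusp. For given $n$, extend the steps $g_1,\dots,g_n$ periodically. This gives a path $(v_r)_{r\in\Z}$ with $v_r=w_r$ for $0\le r\le n$ and $v_{r+n}=w_nv_r$. If $0\le b-a\le n$, then $v_a^{-1}v_b$ has the law of $w_{b-a}$.

\subsection{There are few wide excursions}

\begin{prop}\label{prop:few}
Let $\theta,\eps>0$. Almost surely the following holds for all large $n$ for which $w_n$ is pseudo-Anosov. The points of $\Gamma\infty$ at which $w_n$ has width at least $\theta\log n$ form at most $n^{1-\kappa\theta+\eps}$ orbits under $\langle w_n\rangle$.
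\end{prop}

\begin{proof}
Let $2^q\le n<2^{q+1}$ and put $t:=\lfloor\theta q\log2\rfloor-4$. Let $g\infty$ be a point as in the statement, and put $\phi:=g^{-1}w_ng$. By \eqref{width} we have $|\tau(\phi)|\ge t+4$. We treat the points with $\tau(\phi)>0$; the others are handled in the same way with $Q^{-1}$.

The points $z_r:=g^{-1}v_ro$ satisfy $z_{r+n}=\phi z_r$, so they converge to $\xi^\pm(\phi)$ as $r\to\pm\infty$. Choose $l\in\Z$ with
\[
\phi^{-1}\infty+1<x_*+l\le\phi^{-1}\infty+2 .
\]
Then $x_*+l+t\le\phi\infty-2$. By \eqref{fixed} there is a first time $a$ with $\re z_a\ge x_*+l$, and a first time $b\ge a$ with $\re z_b\ge x_*+l+t$. Since $|z_a-\phi^{-1}\infty|>1$, formula \eqref{mobius} gives $|z_{a+n}-\phi\infty|<1$. Hence $b\le a+n$.

At these times the path crosses gates, so $g^{-1}v_a\in Q^lF$ and $g^{-1}v_b\in Q^{l+t}F$. Therefore
\[
v_a^{-1}v_b\in F^{-1}Q^tF,\qquad g\infty\in v_aF^{-1}\infty .
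\]
Moving $g\infty$ by a power of $w_n$, we may assume that $0\le a<n$. The number of orbits is thus at most $|F|(X_q+Y_n)$, where
\begin{align*}
X_q&:=\#\{(a,b):0\le a<2^{q+1},\ b\ge a,\ w_a^{-1}w_b\in F^{-1}Q^tF\},\\
Y_n&:=\#\{(a,b):0\le a<n<b\le a+n,\ v_a^{-1}v_b\in F^{-1}Q^tF\}.
\end{align*}
At most $m$ of the pairs allowed in $Y_n$ have $b-a=m$. So Lemma~\ref{lem:kappa} gives
\[
\E X_q\le C2^{q(1-\kappa\theta)},\qquad \E Y_n\le Cn^{-\kappa\theta}\log n .
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $X_q\le2^{q(1-\kappa\theta+\eps/2)}$ for all large $q$, and $Y_n\le n^{1-\kappa\theta+\eps/2}$ for all large $n$.
\end{proof}

\subsection{There are many short geodesics}

\begin{prop}\label{prop:many}
Let $0<\theta<1/\kappa$ and $\eps>0$. Almost surely, for all large $n$, the element $w_n$ is pseudo-Anosov and $M_{w_n}$ has at least $n^{1-\kappa\theta-\eps}$ primitive closed geodesics of length at most $(H+2\eps)/(\theta\log n)^2$.
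\end{prop}

\begin{proof}
We assume that $\kappa=\kappa^+$; otherwise replace $t$ by $-t$ below. Let $t$ be the least multiple of $p$ which exceeds $\theta\log n$, and put $M:=\lceil\log^2n\rceil$.

\medskip\noindent\textbf{Step 1: an almost optimal environment.}
Choose $x_0,y_0\in\Lambda$ and $\delta\in(0,1)$ such that $h(x,y)<H+\eps$ whenever $|x-x_0|,|y-y_0|\le2\delta$. If $\psi_io\to y_0$ and $\psi_i^{-1}o\to x_0$, then $\psi_i\infty\to y_0$ and $\psi_i^{-1}\infty\to x_0$, because $x_0,y_0\ne\infty$. So there are open half-planes $U^+$ and $U^-$, bounded by gates and forming neighbourhoods of $y_0$ and $x_0$, such that
\begin{equation}\label{shield}
\psi o\in U^+,\ \ \psi^{-1}o\in U^-\quad\Longrightarrow\quad|\psi\infty-y_0|\le\delta,\ \ |\psi^{-1}\infty-x_0|\le\delta .
\end{equation}
Put $F^\pm:=F(\partial U^\pm)$. Both half-planes contain infinitely many points of the orbit. By Lemma~\ref{lem:kesten} we can therefore fix $u_+,u_-\in\Gamma$ with $u_+o\in U^+$ and $u_-^{-1}o\in U^-$ such that
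\[
\sum_{m\ge0}\Pp(u_+w_m\in F^+)\le\tfrac12,\qquad\sum_{m\ge0}\Pp(u_-^{-1}w_m^{-1}\in F^-)\le\tfrac12 .
\]

\medskip\noindent\textbf{Step 2: good blocks.}
A block $(g_1,\dots,g_{3M})$ of steps is \emph{good} if there is $m\le M$ with
\[
g_{M+1}\cdots g_{M+m}=u_-Q^tu_+ ,
\]
and if, for the least such $m$ and all $0\le r\le M$,
\[
u_+\,g_{M+m+1}\cdots g_{M+m+r}\notin F^+,\qquad u_-^{-1}(g_{M-r+1}\cdots g_M)^{-1}\notin F^- .
\]
We call $g_{M+1}\cdots g_{M+m}$ the \emph{marked word} of the block. By the strong Markov property, Lemma~\ref{lem:kesten} and \eqref{super}, a block is good with probability at least
\[
\tfrac14\big(G(u_-Q^tu_+)-C\rho^M\big)\ge n^{-\kappa\theta-o(1)}.
\]
Divide the first $n$ steps into $\lfloor n/3M\rfloor$ disjoint blocks. These are independent, and $\kappa\theta<1$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely for all large $n$ at least $n^{1-\kappa\theta-\eps}$ of them are good.

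Let $K$ be the set of $W\in\Gamma$ for which $u_+Wo$ lies within distance $D+d(o,u_-o)$ of $\partial U^+$, or $u_-^{-1}W^{-1}o$ lies within distance $D+d(o,u_+o)$ of $\partial U^-$. It is finite by Lemma~\ref{lem:gate}. Almost surely, for all large $n$,
\begin{equation}\label{noreturn}
v_a^{-1}v_b\notin K\qquad\text{whenever }M\le b-a\le n,
\end{equation}
since this fails with probability at most $Cn\rho^M$. From now on we assume \eqref{noreturn}.

\medskip\noindent\textbf{Step 3: each good block gives a short geodesic.}
Let $W$ be the product of the steps, read cyclically, from the end of one marked word to the next beginning of any given marked word, possibly the same one. It has between $2M$ and $n$ factors. We claim that $\psi:=u_+Wu_-$ satisfies the hypothesis of \eqref{shield}.

Indeed, $u_+W'\notin F^+$ for every prefix $W'$ of $W$. For prefixes of length at most $M$ this is because the block is good, and for longer ones it follows from \eqref{noreturn}. So the path from $u_+o$ to $u_+Wo$ stays in $U^+$. By \eqref{noreturn} its endpoint is farther than $d(o,u_-o)$ from $\partial U^+$, and hence $\psi o\in U^+$. Reading $W$ backwards gives $\psi^{-1}o\in U^-$.

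Now take a marked word which begins after $a$ steps, and put $g:=w_au_-$. Then
\[
\phi:=g^{-1}w_ng=Q^t\psi ,
\]
where $\psi=u_+Wu_-$ and $W$ leads from this marked word back to itself. By \eqref{shield} we have $\tau(\phi)=t+O(1)$, so $w_n$ is pseudo-Anosov. By \eqref{fixed}, for large $n$ the points $\xi^-(\phi)$ and $\xi^+(\phi)-t$ lie within $2\delta$ of $x_0$ and $y_0$. Since $h$ has period $p$, Proposition~\ref{prop:h} shows that some core curve of $g\infty$ has length at most
\[
\frac{H+\eps+o(1)}{t^2}\le\frac{H+2\eps}{(\theta\log n)^2}
\]
in $M_{w_n}$. It is simple in the fibre, so its geodesic is primitive.

\medskip\noindent\textbf{Step 4: these geodesics are distinct.}
Two curves give the same geodesic only if they lie in one $\langle w_n\rangle$-orbit. Let $g'$ be the element attached to a later marked word. It is enough to show that $z:=g^{-1}g'\infty$ is not in the $\langle\phi\rangle$-orbit of $\infty$.

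We have $g^{-1}g'=Q^t\psi'$ and $\phi=Q^t\psi'Q^t\psi''$, where $\psi'$ and $\psi''$ satisfy \eqref{shield} by Step 3. Hence
\[
z=t+\psi'\infty=t+O(1),\qquad\phi^{-1}z=(\psi'')^{-1}\infty=O(1).
\]
On the other hand, \eqref{mobius} gives $\phi^r\infty=t+O(1)$ for all $r\ge1$, and $\phi^r\infty=O(1)$ for all $r\le-1$. If $z=\phi^r\infty$, we would need both $r\ge1$ and $r-1\le-1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
By Proposition~\ref{prop:many}, almost surely $w_n$ is pseudo-Anosov for all large $n$. Let $\mathcal N_n(s)$ be the number of primitive closed geodesics in $M_{w_n}$ of length at most $s/\log^2n$.

By Lemma~\ref{lem:which} and Proposition~\ref{prop:h}, each of them comes from a core curve of a parabolic point at which $w_n$ has width at least $(1-o(1))\sqrt{H_j/s}\,\log n$, where $j$ is the cusp of that point. Each $\langle w_n\rangle$-orbit of parabolic points gives boundedly many geodesics. Proposition~\ref{prop:few} therefore yields, almost surely,
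\[
\mathcal N_n(s)\le\sum_jn^{1-\kappa_j\sqrt{H_j/s}+o(1)}=n^{1-\sqrt{\mathfrak c/s}+o(1)} .
\]
In particular, if $s<\mathfrak c$, then $\mathcal N_n(s)=0$ for all large $n$.

If $s>\mathfrak c$, choose $j$ with $H_j\kappa_j^2=\mathfrak c$. Apply Proposition~\ref{prop:many} with $\theta=\sqrt{(H_j+2\eps)/s}$, and let $\eps\to0$ along a sequence. This gives the matching lower bound for $\mathcal N_n(s)$. Both bounds hold almost surely for all rational $s$, and by monotonicity for all $s$. The assertion about the systole follows.
\end{proof}

\section{A Poisson law and the proof of Theorem~\ref{thm:wei}}\label{sec:proof2}

Assume now that $\bG\backslash\Hh$ has finite area $V$. Let $\sigma_j\in\mathrm{PSL}_2(\R)$ be such that $\sigma_j^{-1}$ is the $j$-th coordinate, and write $\mathsf T$ for the map $z\mapsto z+1$. Put
\[
\mathcal D_{jj'}:=\{\psi\in\sigma_j^{-1}\bG\sigma_{j'}:\ \psi\infty\in[0,1),\ \psi^{-1}\infty\in[0,1)\},
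\]
and let $c(\psi)$ be the modulus of the lower left entry of $\psi$. Shimizu's lemma again gives $c(\psi)\ge1$. Equivalently, the translates of the horoballs $\{\im z>1\}$ of all the cusps are pairwise disjoint. We call them the \emph{standard horoballs}.

We use two classical counting results. By the prime geodesic theorem \cite{Iwa}, the number of primitive hyperbolic conjugacy classes of length at most $R$ is asymptotic to $e^R/R$. By Good's theorem on sums of Kloosterman sums \cite{Goo}, for intervals $I,J\subset[0,1)$,
\[
\#\{\psi\in\mathcal D_{jj'}:c(\psi)\le Y,\ \psi\infty\in I,\ \psi^{-1}\infty\in J\}\sim\frac{|I||J|}{\pi V}\,Y^2 .
\]
Partial summation extends this to $k$-tuples $(\psi_1,\dots,\psi_k)$ taken from $k$ given sets $\mathcal D_{jj'}$. Let $\mathcal B\subset[0,1)^{2k}$ be a box. The number of tuples with $c(\psi_1)\cdots c(\psi_k)\le Y$ and $(\psi_i\infty,\psi_i^{-1}\infty)_{i\le k}\in\mathcal B$ is asymptotic to
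\begin{equation}\label{tuples}
\frac{|\mathcal B|}{(\pi V)^k}\,\frac{Y^2(2\log Y)^{k-1}}{(k-1)!}\qquad(Y\to\infty).
\end{equation}

Fix $s>0$. Given a hyperbolic $\phi\in\bG$, call a parabolic point \emph{short} if one of its core curves $\alpha$ has $\ell_\phi(\alpha)\le s/R^2$. Let $Z_R(\phi)$ be the number of $\langle\phi\rangle$-orbits of short points.

\begin{prop}\label{prop:poisson}
For $\phi$ chosen as in Theorem~\ref{thm:wei}, the variable $Z_R(\phi)$ converges in law to a Poisson variable with mean $\lambda\sqrt s$.
\end{prop}

\begin{proof}
By the method of moments, it suffices to prove that $\E\binom{Z_R}{k}\to(\lambda\sqrt s)^k/k!$ for each $k\ge1$. Lemma~\ref{lem:which} and Proposition~\ref{prop:h} show that, for large $R$, the width at a short point is at least $R/C$. In particular, the axis spends time at least $1$ in the standard horoball of each short point.

\medskip\noindent\textbf{Step 1: coding.}
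A \emph{chain} consists of an element $\phi\in\bG$ and parabolic points $(\mathfrak b_i)_{i\in\Z}$ with $\mathfrak b_{i+1}\neq\mathfrak b_i$ and $\mathfrak b_{i+k}=\phi\mathfrak b_i$. We count chains modulo the action of $\bG$.

Let $j_i$ be the cusp of $\mathfrak b_i$. There is a unique $f_i\in\bG\sigma_{j_i}$ with $f_i\infty=\mathfrak b_i$ and $f_i^{-1}\mathfrak b_{i-1}\in[0,1)$. Then
\[
f_i^{-1}f_{i+1}=\mathsf T^{t_i}\psi_i,\qquad t_i\in\Z,\quad\psi_i\in\mathcal D_{j_ij_{i+1}},
\]
and $f_1^{-1}\phi f_1=\mathsf T^{t_1}\psi_1\cdots\mathsf T^{t_k}\psi_k$. This is a bijection between chains modulo $\bG$ and \emph{codes} $(j_i,t_i,\psi_i)_{i\in\Z/k\Z}$. Put $x_i:=\psi_{i-1}^{-1}\infty$ and $y_i:=\psi_i\infty$. In the coordinate $f_i^{-1}$, the points $\mathfrak b_{i-1},\mathfrak b_i,\mathfrak b_{i+1}$ become $x_i,\infty,y_i+t_i$.

Call a chain \emph{admissible} if $\phi$ is hyperbolic of length at most $R$, every $\mathfrak b_i$ is short, and the axis visits their standard horoballs in the order of the index. A primitive class of length at most $R$ gives exactly $k\binom{Z_R}{k}$ admissible chains. There are $O(Re^{R/2})$ imprimitive classes of length at most $R$, and each gives $O(R^k)$ admissible chains. Hence we must show that the number $\Sigma_k$ of admissible chains satisfies
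\begin{equation}\label{goal}
\Sigma_k\sim\frac{e^R}{R}\,\frac{(\lambda\sqrt s)^k}{(k-1)!}.
\end{equation}

\medskip\noindent\textbf{Step 2: which codes are admissible.}
Let $\xi_i^\pm$ be the fixed points of $\phi$ in the coordinate $f_i^{-1}$. For an admissible chain, the axis meets the standard horoball at $x_i$ before the one at $\infty$, and the one at $y_i+t_i$ after it. These two horoballs have diameter at most $1$. So $\xi_i^-=x_i+O(1)$ and $\xi_i^+=y_i+t_i+O(1)$, and therefore $|t_i|\ge R/C$.

Conversely, take any code with $|t_i|\ge R/C$ for all $i$. By \eqref{mobius}, the map $\mathsf T^{t_i}\psi_i$ sends the unit disc about $y_{i+1}+t_{i+1}$ into a disc of radius $O(1/R)$ about $y_i+t_i$. Its derivative there has modulus $(1+o(1))(c(\psi_i)t_{i+1})^{-2}$. The inverse maps contract the unit discs about the points $x_i$ in the same way. It follows that $\phi$ is hyperbolic, that
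\[
\xi_i^-=x_i+o(1),\qquad\xi_i^+=y_i+t_i+o(1),
\]
and that the length of $\phi$ is $2\log\prod_ic(\psi_i)|t_i|+o(1)$. The axis enters all the standard horoballs of the chain. It does so in the right order, since in the coordinate $f_i^{-1}$ the horoball at $\mathfrak b_{i+1}$ lies near $\xi_i^+$. By \eqref{formula}, such a code is admissible precisely when
\begin{equation}\label{conditions}
\prod_ic(\psi_i)|t_i|\le(1+o(1))e^{R/2},\qquad|t_i|\ge(1+o(1))R\sqrt{h_{j_i}(\xi_i^-,\xi_i^+)/s}\quad\text{for all }i,
\end{equation}
where the errors are uniform over the codes.

\medskip\noindent\textbf{Step 3: counting.}
The complement of $\Lambda_j$ in $\R$ is countable, and $h_j$ is continuous on $\Lambda_j^2$ with $C^{-1}\le h_j\le C$. So $h_j$ can be squeezed between positive continuous periodic functions on $\R^2$ whose difference has arbitrarily small mean. It is therefore enough to count solutions of \eqref{conditions} when each $h_j$ is continuous on $\R^2$. We may then replace $(\xi_i^-,\xi_i^+)$ by $(x_i,y_i+t_i)$.

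For fixed $t_1,\dots,t_k$, \eqref{tuples} shows that the first condition has at most $Ce^RR^{k-1}\prod_it_i^{-2}$ solutions. Hence the codes in which some $|t_i|$ exceeds $BR$ contribute $O(e^R/(BR))$, which is negligible as $B\to\infty$. For the remaining codes, $Y:=e^{R/2}/\prod_i|t_i|$ satisfies $2\log Y\sim R$.

We divide $[0,1)^{2k}$ into small boxes, apply \eqref{tuples} to each box, and sum over the $t_i$. Splitting into residue classes modulo $p_j$, we have
\[
\sum_{t\in\Z:\ |t|\ge R\sqrt{h_j(x,y+t)/s}}\frac1{t^2}\sim\frac{2\sqrt s}{R\,p_j}\sum_{r=0}^{p_j-1}\frac1{\sqrt{h_j(x,y+r)}} .
\]
Now let the boxes shrink, let $B\to\infty$, and sum over $j_1,\dots,j_k$. We obtain
\[
\Sigma_k\sim\frac{e^RR^{k-1}}{(k-1)!}\left(\frac{2\sqrt s}{\pi VR}\sum_j\frac1{p_j}\int_0^1\!\!\int_0^{p_j}\frac{dy\,dx}{\sqrt{h_j(x,y)}}\right)^{k},
\]
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wei}]
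By Lemma~\ref{lem:which}, for large $R$ we have $R^2\sys(M_\phi)>s$ if and only if $Z_R(\phi)=0$. By Proposition~\ref{prop:poisson}, the probability of this event tends to $e^{-\lambda\sqrt s}$.
\end{proof}

\section{Once-punctured torus bundles}\label{sec:torus}

Let $S$ be the once-punctured torus and $\Gamma=\mathrm{SL}_2(\Z)$. Rational points of $\partial\Hh$ are the slopes of curves. The only core curve of $\infty$ is the curve $\gamma$ of slope $\infty$, and we take for $Q$ a Dehn twist about $\gamma$. Thus $p=|m_1|=1$ and $V=\pi/3$.

In the Maskit slice, $\gamma$ is represented by $a(z)=z+2$ and the curve of slope $0$ by $b(z)=\zeta+1/z$. For rational $x$, the parameter $\zeta(x)$ gives the geometrically finite group in which the curve of slope $x$ is also parabolic.

\begin{lem}\label{lem:maskit}
For irrational $x$ and $y$ we have $h(x,y)=\pi\big(\im\zeta(x)+\im\zeta(y)\big)$.
\end{lem}

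\begin{proof}
Let $\phi\in\Gamma$ be pseudo-Anosov. The surface $S\setminus\gamma$ is an incompressible thrice-punctured sphere in $N(\phi)$, so by Adams \cite{Ada} we may take it totally geodesic. Cutting along it gives the convex core of a punctured torus group with two accidental parabolics. It also cuts the cusp torus at $\gamma$, along two longitudes, into the cross-sections of the two corresponding rank one cusps. These are flat annuli, and $\im\omega_1(\phi)$ is the sum of their ratios of height to circumference.

Seen from one of these two cusps, the other accidental parabolic has slope $\phi\infty$. Seen from the second, it has slope $\phi^{-1}\infty$. Up to a reflection, the two annuli are therefore the cross-sections at the fixed point of $a$ in the groups with parameters $\zeta(\phi\infty)$ and $\zeta(\phi^{-1}\infty)$.

In the group with parameter $\zeta$, the two boundary planes of the convex hull through this point are stabilised by $\langle a,b^{-1}ab\rangle$ and by its conjugate under $b$. As $b^{-1}ab(z)=z/(2z+1)$, these planes lie over the lines $\R$ and $\R+\zeta$. The annulus thus has circumference $2$ and height $\im\zeta$. Consequently
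\[
h^*(\phi)=2\pi\im\omega_1(\phi)=\pi\big(\im\zeta(\phi^{-1}\infty)+\im\zeta(\phi\infty)\big).
\]
The lemma follows from \eqref{hlimit} and the continuity of $\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Lemma~\ref{lem:maskit} gives $H=2\pi\mathfrak m$, so the first formula follows from Theorem~\ref{thm:walk}.

In the example, the walk descends to $\mathrm{PSL}_2(\Z)=\langle\iota\rangle*\langle\varrho\rangle$, where $\iota^2=\varrho^3=1$, with uniform steps in $\{\iota,\varrho,\varrho^{-1}\}$. The image of $Q$ is $\iota\varrho$. Let $\alpha$ and $\beta$ be the probabilities of ever reaching $\iota$ and $\varrho$. Conditioning on the first step gives
\[
3\alpha=1+2\alpha\beta,\qquad3\beta=1+\beta+\alpha\beta .
\]
The solutions are $(1,1)$ and $(2/3,3/4)$, and transience excludes the first. A path to $(\iota\varrho)^{\pm t}$ passes through every prefix of this word, so it is reached with probability $(\alpha\beta)^t=2^{-t}$. By \eqref{super}, lifting to $\mathrm{SL}_2(\Z)$ changes this by a bounded factor. Hence $\kappa=\log2$.

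Finally, each parabolic point has exactly one core curve. So for large $R$, Lemma~\ref{lem:which} identifies $Z_R(\phi)$ with the number of primitive closed geodesics in $M_\phi$ of length at most $s/R^2$. Part (2) now follows from Proposition~\ref{prop:poisson} and Lemma~\ref{lem:maskit}.
\end{proof}

\end{document}
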